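# Stable coalitions by pairing: a short proof of the Anshelevich–Sekar theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anshelevich and Sekar proved that, for projects with subadditive valuations, any allocation within a factor $\alpha$ of the configuration LP optimum can be turned in polynomial time into a $(2\alpha,2\alpha)$-core stable solution. We give a self-contained one-page proof. We pair up teammates, let each pair reserve an empty project, and send one member of each pair there. The better of two complementary ways of doing this proves the theorem.

## 1. The theorem

There is a set $N$ of $n$ agents, and there are $m$ projects. Project $k$ has a monotone valuation $v_k:2^N\to\mathbb R_{\ge0}$, normalized as usual by $v_k(\emptyset)=0$. The valuations are *subadditive*: $v_k(T\cup U)\le v_k(T)+v_k(U)$. We write $v_k(i)$ for $v_k(\{i\})$, and $x(T)=\sum_{i\in T}x_i$ for a vector $x$.

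An *allocation* $S=(S_1,\dots,S_m)$ partitions $N$ into *teams*, some of which may be empty. (If an input allocation leaves agents unassigned, put them anywhere. By monotonicity this loses nothing.) Its *welfare* is $W(S)=\sum_k v_k(S_k)$, and $\mathrm{OPT}$ is the maximum welfare.

Payments $q\in\mathbb R_{\ge0}^N$ *stabilize* $S$ if
$$q(S_k\cup T)\ge v_k(S_k\cup T)\qquad\text{for every project }k\text{ and every }T\subseteq N.$$
The solution $(S,q)$ is *$(\beta,c)$-core stable* if, in addition, $q(N)\le\beta\,W(S)$ and $\mathrm{OPT}\le c\,W(S)$. Rescaling $q$ gives the equivalent formulation in [1], where the payments sum to exactly $W(S)$ and stability holds up to a factor $\beta$.

A *dual solution* is a feasible point of the dual of the configuration LP. It consists of numbers $p_i\ge0$ and $z_k\ge0$ with
$$v_k(T)\le p(T)+z_k\qquad\text{for every project }k\text{ and every }T\subseteq N.\tag{1}$$
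Its *value* is $D=p(N)+\sum_k z_k$. Summing (1) over the teams of an optimal allocation gives $\mathrm{OPT}\le D$. By LP duality, the least possible $D$ is the optimum of the configuration LP.

As in [1], the algorithm is given an allocation and an optimal dual solution, and it makes only value queries.

**Theorem A** (Anshelevich and Sekar [1, Section 3]). *Let $\alpha\ge1$. Given an allocation whose welfare is at least $1/\alpha$ times the LP optimum, one can construct a $(2\alpha,2\alpha)$-core stable solution in polynomial time.*

We prove the following statement, which applies to any dual solution.

**Theorem 1.** *Given an allocation $A$ and a dual solution of value $D$, one can compute, deterministically and in polynomial time, an allocation $S$ and stabilizing payments $q$ with*
$$W(S)\ge\tfrac12W(A)\qquad\text{and}\qquad q(N)\le 2W(S)+D-W(A).$$

Theorem A follows at once. If $D\le\alpha W(A)$, then
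$$q(N)\le 2W(S)+(\alpha-1)W(A)\le2\alpha W(S)\qquad\text{and}\qquad \mathrm{OPT}\le D\le 2\alpha W(S).$$

## 2. Previous work and what is new

Anshelevich and Sekar combine Theorem A with Feige's factor-2 rounding of the configuration LP [2] to obtain a $(4,4)$-core stable solution using demand oracles. They also show that a $(2-\varepsilon,c)$-core stable solution need not exist for any $c$.

To my knowledge, theirs is the only previous proof of Theorem A. Later work on relaxed market equilibria treats related but different solution concepts, such as endowment equilibria [3], two-price equilibria [4], and low-regret Walras equilibria obtained from the LP dual [5].

The proof in [1] proceeds as follows.

- It runs a greedy matching with reserve prices, and classifies projects as good or bad by the welfare they lose.
- It shows that bad projects retain a majority of their agents.
- It rebuilds the bad projects, using "dummy" agents and a redistribution of leftover slack.
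- It runs the matching again to stabilize the dummy agents.

The analysis takes six lemmas, a corollary and a multi-part claim.

**What is new** here is the proof; the factors $(2\alpha,2\alpha)$ are unchanged. We reserve empty projects for *pairs* of teammates. A single number $g_t$ per pair then serves both as a bonus large enough to keep either member from deviating and as a lower bound on the new welfare the pair can create. One averaging inequality charges the bonuses to that welfare. This removes the good/bad classification, the majority lemma, the dummy agents, the leftover-slack accounting and the repair phase. No result of [1] is assumed.

Several ingredients come from [1]: payments built from the dual, the stability test below, greedy moves to empty projects, and the idea of exchanging the roles of those who leave a team and those who stay. Averaging over two sets that cover a bundle is a standard use of subadditivity; see, for example, [2].

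## 3. Proof of Theorem 1

**A stability test.** Payments $q\ge p$ stabilize $S$ provided that

- **(a)** $q(S_k)\ge p(S_k)+z_k$ for every nonempty project $k$, and
- **(b)** $q_i\ge v_e(i)$ for every agent $i$ and every empty project $e$.

Indeed, for nonempty $k$ we get $q(S_k\cup T)\ge p(S_k\cup T)+z_k\ge v_k(S_k\cup T)$ from (1). For empty $e$ we get $q(T)\ge\sum_{i\in T}v_e(i)\ge v_e(T)$ from subadditivity.

**Step 1: make the obvious improvements.** While some agent $i\in A_k$ has $v_e(i)>v_k(i)$ for an empty project $e$, move $i$ to $e$. By subadditivity, project $k$ loses at most $v_k(i)$, so the welfare increases. Each agent moves fewer than $m$ times, because each move strictly increases her singleton value at her own project.

Increasing $W(A)$ only strengthens the two inequalities to be proved, so we may call the resulting allocation $A$. By (1), it satisfies
$$v_e(i)\le v_k(i)\le p_i+z_k\qquad\text{whenever }i\in A_k\text{ and }A_e=\emptyset.\tag{2}$$

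**Step 2: let pairs reserve empty projects.** Let $E$ be the set of empty projects of $A$. For $t=1,2,\dots$, as long as $E\ne\emptyset$ and some team has two unpaired agents, make two such agents into pair $t$. Choose a member $a_t$ of this pair and a project $\ell_t\in E$ that jointly maximize
$$g_t=\max\{0,\;v_{\ell_t}(a_t)-p_{a_t}\}.$$
Call the other member $b_t$, and delete $\ell_t$ from $E$.

From now on, $E$ denotes the final set. We have $g_t\le v_{\ell_t}(a_t)$ since $p\ge0$, and $g_t\le z_{\ell_t}$ by (1). Every project in $E$ was available to pair $t$, so
$$v_e(i)\le p_i+g_t\le p_i+z_{\ell_t}\qquad\text{for }i\in\{a_t,b_t\}\text{ and }e\in E.\tag{3}$$

**Step 3: take the better of two allocations.** Obtain $X$ from $A$ by moving every $a_t$ to $\ell_t$. Obtain $Y$ from $A$ by moving every $b_t$ to $\ell_t$. Let $S$ be one of $X,Y$ with the larger welfare. Each pair leaves one member behind, so the empty projects of $S$ are exactly those in $E$.

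For each nonempty $A_k$ we have $X_k\cup Y_k=A_k$, and hence $v_k(X_k)+v_k(Y_k)\ge v_k(A_k)$. In addition, project $\ell_t$ has value at least $g_t$ in $X$. Therefore
$$2W(S)\ge W(X)+W(Y)\ge W(A)+\sum_t g_t.\tag{4}$$
In particular, $W(S)\ge W(A)/2$.

**Step 4: pay.** Give every agent $i$ the amount $p_i$. In each pair $t$, give a further $g_t$ to the member who stayed. For each nonempty $S_k$, give a further $z_k$ to one of its members, choosing an unpaired one if there is one. By (4), these payments satisfy
$$q(N)\le D+\sum_t g_t\le 2W(S)+D-W(A).$$

Condition (a) and $q\ge p$ hold by construction. For (b), let $e\in E$. Since $E\neq\emptyset$, Step 2 ended with at most one unpaired agent in each team. So an unpaired agent $i\in A_k$ receives $p_i+z_k$, which is at least $v_e(i)$ by (2). A member $i$ of pair $t$ receives at least $p_i+g_t$ if she stayed. If she moved, she is alone on $\ell_t$ and receives $p_i+z_{\ell_t}$. Both amounts are at least $v_e(i)$ by (3). Thus $q$ stabilizes $S$.

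The algorithm makes fewer than $nm$ moves in Step 1 and forms at most $n/2$ pairs. It needs only the $nm$ singleton values and $2m$ further value queries to compare $X$ with $Y$. It therefore runs in polynomial time. $\blacksquare$

This completes the proof of Theorem A.

## 4. A variant that pays at most the dual value

The argument in [1] also keeps the total payment at most $D$, although Theorem A does not assert this. The payments above may exceed $D$. For completeness, we show that the same pairs also give this property: either a team can fund its bonuses out of $z_k$, or the allocation can be improved.

**Proposition 2.** *With the input of Theorem 1, one can compute in polynomial time an allocation $S$ and stabilizing payments $q$ with $W(S)\ge W(A)/2$ and $q(N)\le D$.*

*Proof.* Skip Step 1 and run Step 2. If it ends with $E=\emptyset$, run Steps 3 and 4 but omit the bonuses $g_t$. Condition (b) is then vacuous, and we are done.

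Otherwise, each team has at most one unpaired agent. Put $\ell(a_t)=\ell_t$ for each pair. For each unpaired agent $u$, let $\ell(u)$ be a project $e\in E$ maximizing $v_e(u)$. For all these agents $i$, put
$$h_i=\max\{0,\;v_{\ell(i)}(i)-p_i\},$$
so that $h_{a_t}=g_t$. Put $h_{b_t}=0$.

Suppose that $h(A_k)>z_k$ for some $k$. Then $H=\{i\in A_k:h_i>0\}$ is nonempty, and the projects $\ell(i)$ for $i\in H$ are distinct and empty in $A$. Moreover,
$$\sum_{i\in H}v_{\ell(i)}(i)=p(H)+h(A_k)>p(H)+z_k\ge v_k(H).$$
By subadditivity, moving every $i\in H$ to $\ell(i)$ increases $W(A)$. Make this move, discard the pairs, and start again.

There are at most $nm$ restarts. If $|A_k|\ge2$, some $b_t$ remains on $k$, so the number of nonempty projects increases. If $|A_k|=1$, that number is unchanged, and a lone agent strictly increases her singleton value. The first kind of move occurs at most $n$ times. An agent who is alone stays alone, so the second kind occurs at most $m-1$ times per agent.

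We may therefore assume that $h(A_k)\le z_k$ for every $k$. Choose $S$ as in Step 3, so that $W(S)\ge W(A)/2$. Pay $p_i$ to each agent $i$, and add these bonuses:

- $h_u$ to each unpaired agent $u$;
- $g_t$ to the member of pair $t$ who stayed;
- $z_{\ell_t}$ to the member of pair $t$ who moved.

Condition (b) follows from (3) and the choice of $\ell(u)$. For each nonempty $A_k$, the bonuses within $S_k$ total $h(A_k)\le z_k$; increase one of them until they total $z_k$. Now (a) holds with equality for every nonempty project. Hence $q$ stabilizes $S$, and $q(N)\le D$. $\blacksquare$
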